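# Reducing High-Dimensional Elliptical Factor Models to Gaussian Models without Moment Conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether heavy tails make inference on the scatter matrix of an elliptical distribution harder than in the Gaussian case. We give a randomized procedure that turns $n$ elliptical observations into $m$ nearly Gaussian observations with the same scatter matrix, up to scale. It needs no moment condition. Under factor models, its total variation error is $O(\sqrt{m/n})$ however large the dimension $p$ is. Hence every scale-invariant estimation or testing problem in these models has the Gaussian sample complexity, up to a constant. If $p\gtrsim n$, the location is known and the idiosyncratic scatter matrix is spherical or consistently estimable, the error vanishes with $m=n-o(n)$. For unrestricted scatter matrices, the number of Gaussian observations that can be produced is of exact order $\min(n,n^2/p)$.

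## 1 Introduction

### 1.1 Scatter Matrix Estimation under Heavy Tails

A standard model for heavy-tailed multivariate data is the elliptical model
$$
y_t=\mu+\xi_t\Sigma^{1/2}u_t,\qquad t=1,\dots,n, \tag{1.1}
$$
where the direction $u_t$ is uniform on the unit sphere of $\mathbb R^p$ and $\xi_t>0$ is a radius. The scatter matrix $\Sigma$ is identified up to a positive factor. It determines the principal components, the correlations, the partial correlations and the minimum variance portfolio.

Much work aims to show that $\Sigma$ can be estimated as well as if the data were Gaussian. Under factor models, Fan, Liu and Wang (2018) obtain Gaussian rates with four moments. Ding and Zheng (2024) need only $2+\varepsilon$ moments. They divide each observation by the length of its estimated idiosyncratic part and obtain the entrywise rate $\sqrt{(\log p)/n}+\sqrt{(\log p)/p}$. Han and Liu (2018) and Xu et al. (2025) use multivariate ranks, spatial signs and the estimator of Tyler (1987). Feng (2026) surveys the area.

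Without structure, Lau and Ramachandran (2025), sharpening Franks and Moitra (2020), prove that Tyler's estimator has the Gaussian spectral-norm rate when $n\gtrsim p$. For $p$ proportional to $n$, Zhang, Cheng and Singer (2016), Goes, Lerman and Nadler (2020) and Romanov, Kur and Nadler (2023) compare it with a sample covariance matrix.

### 1.2 Comparison with the Gaussian Model

Each of these results concerns a particular estimator and a particular loss. A comparison of the models themselves, in the sense of Le Cam (1986), would cover all problems at once. It requires a randomized map, independent of $\Sigma$, from elliptical samples to Gaussian samples. Lou, Bresler and Pananjady (2024) construct maps of this kind between location families.

Self-normalization alone is not such a map. Even when $\Sigma$ is well conditioned, it recovers a radius only to relative accuracy $p^{-1/2}$, which is also the relative fluctuation of a Gaussian radius. Each normalized observation then stays at constant distance from the Gaussian law, and these errors add up over the sample.

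### 1.3 Our Contributions

We answer the following question.

*Can $n$ elliptical observations be turned into a comparable number of Gaussian observations with the same unknown scatter matrix, even when $p$ is much larger than $n$?*

First, the answer is yes under factor models, with up to $cn$ factors of arbitrary strength and no upper bound on $p$. All Gaussian guarantees for scale-invariant problems therefore carry over (Theorem 1 and Corollary 1).

Second, when $p\gtrsim n$ and the idiosyncratic part is spherical or consistently estimable, only $o(n)$ observations are lost and the total variation error tends to zero (Theorem 2). Limit laws, levels of tests and coverage probabilities then carry over as well.

Third, the answer is no for unrestricted $\Sigma$. One can produce about $\min(n,n^2/p)$ Gaussian observations, and no procedure can produce more (Theorems 3 and 4).

The main device is to multiply the self-normalized data by a random orthogonal matrix, which is then discarded. An exact integration by parts shows that this divides the bound on the relative entropy by $n$.

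Several ingredients come from earlier work. Self-normalization is used by Zheng and Li (2011) and Ding and Zheng (2024). Writing the score of a projection as a conditional expectation is standard for entropic central limit theorems (Artstein et al., 2004; Bubeck and Ganguly, 2018). Infinitesimal rotations are used for Gaussian approximation by Meckes (2008). Our removal of the factors is a radius-free form of two-sided sketching (Halko, Martinsson and Tropp, 2011; Tropp et al., 2017), and is related to the uniqueness estimator of Ihara and Kano (1986).

Section 2 states the results, Section 3 concludes, and Section 4 gives the proofs. The lemmas are proved in the Appendix.

We write $|x|$ for the Euclidean norm, and $\|\cdot\|_2$ and $\|\cdot\|_F$ for the spectral and Frobenius norms. TV and KL denote total variation distance and relative entropy. The relation $a\lesssim b$ means $a\le Cb$, where constants depend only on the quantities declared fixed.

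## 2 Main Results

### 2.1 Setting and Assumptions

**Assumption 1.** Model (1.1) holds with $\mu=0$ and $\Sigma$ positive definite. The directions $u_t$ are i.i.d. The radii $\xi_t>0$ are arbitrary, and may depend on each other and on the directions.

Suppose instead that $\mu$ is unknown and the radii are independent of the directions. Then the differences $y_{2t}-y_{2t-1}$ satisfy Assumption 1, so all upper bounds below hold with $\lfloor n/2\rfloor$ in place of $n$. In the upper bounds we take $p\ge p_0$, an absolute constant.

Let $\lambda_1\ge\dots\ge\lambda_p$ be the eigenvalues of $\Sigma$. For $0\le K<p$, let $\bar\lambda$ be the average of $\lambda_{K+1},\dots,\lambda_p$, and put
$$
\omega_K(\Sigma)=\frac1p\sum_{j>K}\Big(\frac{\lambda_j}{\bar\lambda}-1\Big)^2 .
$$

**Assumption 2.** $\omega_K(\Sigma)\le\bar\omega$ for a fixed constant $\bar\omega$.

This holds whenever $\lambda_{K+1}/\lambda_p$ is bounded, in particular under Assumption 3 of Ding and Zheng (2024). Nothing is required of the $K$ leading eigenvalues.

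Let $\mathbb G_\Sigma$ be the law of a $p\times m$ matrix with i.i.d. $N(0,\Sigma)$ columns. A *Gaussian sample with scatter $\Sigma$* has law $\int\mathbb G_{\sigma\Sigma}\,\pi(d\sigma)$ for some probability measure $\pi$ on $(0,\infty)$. All its columns share the one scale $\sigma$.

**Definition.** A random $p\times m$ matrix is *$(\epsilon,\kappa)$-Gaussian* if its law is within total variation $\epsilon$ of a law $\widetilde P$ with $\mathrm{KL}(\widetilde P\,\|\,\mathbb G)\le\kappa$, where $\mathbb G$ is the law of a Gaussian sample with scatter $\Sigma$.

Let $X$ be such a matrix, let $0\le f\le1$, and put $\beta=\sup_\sigma\int f\,d\mathbb G_{\sigma\Sigma}$. Pinsker's inequality and the data processing inequality give
$$
Ef(X)\le\epsilon+\min\Big\{\beta+\sqrt{\kappa/2},\ \frac{\kappa+\log2}{\log(1/\beta)}\Big\}. \tag{2.1}
$$
In particular, if $\epsilon\to0$ and $\kappa$ is bounded, events that are negligible for Gaussian data are negligible for $X$.

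### 2.2 The Normalize-and-Mix Procedure

Tyler's estimator of $x_1,\dots,x_N\in\mathbb R^k$ is the positive definite solution of
$$
\widehat T=\frac kN\sum_{t=1}^N\frac{x_tx_t^T}{x_t^T\widehat T^{-1}x_t},\qquad \operatorname{tr}\widehat T=k .
$$
Choose $k\le N$. The first $N+k$ observations form a pilot sample, and $n_1=n-N-k$ observations remain.

**Step I. Construct a quadratic form $\Omega$ and an integer $\nu$.** We use one of two rules.

*Rule A (no structure).* Let $y'$ denote the first $k$ coordinates of $y$, and let $\widehat T$ be Tyler's estimator of $y_1',\dots,y_N'$. Set $y^T\Omega y=y'^T\widehat T^{-1}y'$ and $\nu=k$.

*Rule B (factor models).* Let $Y_0=(y_{N+1},\dots,y_{N+k})$ and $f_t=Y_0^Ty_t$. Let $\widehat T$ be Tyler's estimator of $f_1,\dots,f_N$, and put
$$
\widehat B=\frac kN\sum_{t=1}^N\frac{y_tf_t^T\widehat T^{-1}}{f_t^T\widehat T^{-1}f_t}.
$$
Let $\Omega$ be the symmetric part of $I-\widehat BY_0^T$, and set $\nu=p$.

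In Rule B, $y^T\Omega y$ is the inner product of $y$ with its regression residual. Unlike the squared length of the residual, it is linear in $\widehat B$. The noise in $\widehat B$ therefore does not bias it, which matters when $p$ is very large.

**Step II. Replace the radii.** Draw independent $\rho_t>0$ with $\rho_t^2\sim\chi^2_\nu$. For each remaining observation, set
$$
\widehat y_t=\frac{\rho_t\,y_t}{|y_t^T\Omega y_t|^{1/2}} .
$$
Collect these vectors in a $p\times n_1$ matrix $\widehat Y$.

**Step III. Mix.** Draw $A$ uniformly from the $n_1\times m$ matrices with orthonormal columns. Output $X=\widehat YA$ and discard $A$.

| Algorithm | Normalize-and-mix |
|---|---|
| Input | $y_1,\dots,y_n$ and integers $N,k,m$ |
| Step I | Compute $(\Omega,\nu)$ from the pilot sample by Rule A or Rule B |
| Step II | Compute $\widehat Y$ from the remaining observations |
| Step III | Return $X=\widehat YA$ |

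If a step is undefined, the output is arbitrary. Rescaling any observation does not change the output, so the radii play no role. Apart from one Tyler fit in dimension $k$, the cost is $O(pn^2)$ operations.

### 2.3 Theoretical Properties

#### 2.3.1 The Effect of Mixing

**Proposition 1.** *Under Assumption 1, run Steps II and III with $\nu=p$, $n_1\ge2$ and a fixed symmetric $\Omega$ such that $\tau=\operatorname{tr}(\Omega\Sigma)/p>0$. Put*
$$
M=\Sigma^{1/2}\Omega\Sigma^{1/2}/\tau,\qquad \alpha^2=\|M-I\|_F^2/p .
$$
*Then $X$ is $(\epsilon,\kappa)$-Gaussian with scale $1/\tau$, where*
$$
\epsilon\lesssim\frac{n_1\alpha^4}{p^2},\qquad \kappa\lesssim\Big(\frac m{n_1}+\frac mp\Big)\alpha^2(1+\alpha)^4 .
$$
*If $\|M-I\|_2\le1/2$, one may take $\epsilon=0$.*

Thus $\Omega$ need not estimate $\Sigma^{-1}$ consistently. When $p\gtrsim n_1$, a bounded $\alpha$ keeps the relative entropy of the whole sample bounded.

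#### 2.3.2 Factor Models

**Theorem 1.** *Fix $\eta\in(0,1)$ and $\bar\omega$. There are $c,c_1,C>0$ such that the following holds. Suppose Assumptions 1 and 2 hold with $n\ge C$ and $K\le cn$. Take $N=\lfloor\eta n/2\rfloor$ and $k=\min(p,\lfloor c_1n\rfloor)$. Use Rule B if $p\ge n$ and Rule A otherwise. Then, for every $m\le(1-\eta)n$, the output is $(C/n,\ Cm/n)$-Gaussian.*

The constants do not depend on $p$, and the procedure does not need to know $K$.

Let $\Theta$ be any set of matrices satisfying Assumption 2 that is closed under positive scaling. Let $\ell(\Sigma,\cdot)\in[0,1]$ be any loss that is unchanged when $\Sigma$ is rescaled. Write $\mathcal R^G_n$ for the minimax risk over $\Theta$ with $n$ Gaussian observations. Write $\mathcal R^E_n$ for the minimax risk over $\Theta$ and all radii under Assumption 1.

**Corollary 1.** *Under the conditions of Theorem 1, for every $m\le(1-\eta)n$,*
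$$
\mathcal R^G_n\le\mathcal R^E_n\le\min\Big\{\mathcal R^G_m+C\sqrt{\frac mn},\ \ \frac Cn+\frac{C}{\log(1/\mathcal R^G_m)}\Big\}.
$$
*The upper bound is attained by applying a Gaussian procedure to $X$.*

The first bound says that sample complexities agree up to a constant. The second says that a guarantee holding with probability tending to one for $(1-\eta)n$ Gaussian observations also holds for $n$ elliptical observations, with the same constants.

This applies to sparse, banded and low-rank classes, to eigenvectors, graphs and portfolio weights, and to tests. For example, suppose $\operatorname{tr}\Sigma=p$, the diagonal of $\Sigma$ is bounded, and $p\to\infty$ with $\log p=o(n)$. Then $XX^T$, rescaled to have trace $p$, has entrywise error $O_p(\sqrt{(\log p)/n})$ when $m\asymp n$. This is the pilot rate of Ding and Zheng (2024) without the term $\sqrt{(\log p)/p}$ and without a moment condition.

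The next theorem transfers distributions as well as rates.

**Theorem 2.** *Fix $c_0>0$. There are $c,C>0$ such that the following holds. Suppose Assumption 1 holds, $p\ge c_0n$, $\omega_K(\Sigma)\le1$ and $\gamma:=((K+1)/n)^{1/3}\le c$. Use Rule B with $N=\lceil\gamma n\rceil$, $k=\lceil\gamma^2n\rceil$ and $m=n_1\ge(1-3\gamma)n$. Then $X$ is within total variation distance*
$$
C\sqrt{\omega_K(\Sigma)+\gamma}
$$
*of a Gaussian sample with scatter $\Sigma$.*

This covers all spiked models with $o(n)$ spikes and $p\ge c_0n$.

More generally, let $\Sigma=L+\Sigma_u$, where $L$ is positive semi-definite of rank $K=o(n)$. Suppose that $o(n)$ observations, independent of the remaining directions, give a positive definite $\widehat\Sigma_u$ such that the condition number of $\widehat\Sigma_u^{-1/2}\Sigma_u\widehat\Sigma_u^{-1/2}$ tends to one in probability. Apply the procedure to $\widehat\Sigma_u^{-1/2}y_t$ and multiply the output by $\widehat\Sigma_u^{1/2}$. By eigenvalue interlacing, the transformed scatter matrix has $\omega_K\to0$ in probability. The total variation error therefore tends to zero with $m=n-o(n)$.

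For sparse and well-conditioned $\Sigma_u$, Theorem 2 of Ding and Zheng (2024) supplies such an estimator whenever its conditions hold for a sample of size $o(n)$.

#### 2.3.3 Unrestricted Scatter Matrices

Put
$$
x=\frac mn\max\Big(1,\frac pn\Big).
$$

**Theorem 3.** *Fix $\eta\in(0,1)$. For every sufficiently small fixed $c_1>0$ there are $c,C>0$ such that the following holds. Under Assumption 1 with $n\ge C$, use Rule A with $N=\lfloor\eta n/2\rfloor$ and $k=\min(p,\lfloor c_1n\rfloor)$. Then, for every $\Sigma$ and every $m\le(1-\eta)n$, the output is $(e^{-cn},\ C(x+x^2))$-Gaussian.*

**Theorem 4.** *For every $\delta\in(0,1)$ there is $C_\delta$ such that the following holds when $n\ge3$, $p\ge2$, $m\ge2$ and $x\ge C_\delta$. For every randomized map from $n$ observations to $p\times m$ matrices, there is a model (1.1) with $\mu=0$ under which the output is at total variation distance at least $1-\delta$ from every Gaussian sample with scatter $\Sigma$.*

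*The radii can be taken i.i.d., independent of the directions, and with all moments finite. If also $p/n\ge C_\delta$, one can take $\omega_n(\Sigma)=0$.*

So the threshold is $m\asymp\min(n,n^2/p)$. The last assertion shows that Theorem 1 fails with $K=n$ factors. Its condition $K\le cn$ is therefore sharp up to the constant.

## 3 Conclusion

Under elliptical factor models, heavy tails cost at most a constant fraction of the sample, for every scale-invariant problem and however large the dimension. Under the conditions of Theorem 2 they cost a vanishing fraction. Without structure, the full reduction is possible exactly when $p=O(n)$.

Two questions remain open. With unknown location our reduction halves the sample, and we do not know whether this can be avoided. Also, Theorem 4 rules out a reduction when $p\gg n$, but it does not show that any familiar estimation problem has a slower rate there.

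## 4 Proofs

We write $Y=O_L(b)$ if the $L^r$ norm of $|Y|$, or of $\|Y\|_F$ for a matrix, is at most $C_rb$ for each of the finitely many orders $r$ that we use. By Hölder's inequality such bounds multiply. We take $p_0$ so large that $d/\chi^2_d=O_L(1)$ for $d\ge p_0$.

We use four standard facts.

- The logarithmic Sobolev inequality (Gross, 1975): if $X$ has a weakly differentiable density $f$, its relative entropy with respect to the standard Gaussian law is at most $\frac12E|\nabla\log f(X)+X|^2$.
- All moments of a Gaussian polynomial of degree at most two are bounded by constant multiples of its $L^2$ norm.
- The singular values of a standard Gaussian $a\times b$ matrix with $a\le b$ lie within $\sqrt a+t$ of $\sqrt b$, with probability at least $1-2e^{-t^2/2}$ (Davidson and Szarek, 2001).
- If $X$ is $(\epsilon,\kappa)$-Gaussian conditionally on the pilot sample, it is $(E\epsilon,E\kappa)$-Gaussian, by joint convexity of TV and KL. On a bad pilot event we use $(\epsilon,\kappa)=(1,0)$.

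### 4.1 Lemmas

**Lemma 1** (Lau and Ramachandran, 2025, Theorem 1.1). *There are absolute constants $c,C,\epsilon_0>0$ such that the following holds for $\epsilon\le\epsilon_0$ and $N\ge Ck/\epsilon^2$. With probability at least $1-e^{-c\epsilon^2N}$, Tyler's estimator of $N$ independent uniform directions in $\mathbb R^k$ is well defined and satisfies $\|\widehat T^{-1}-I\|_2\le\epsilon$.*

We take $\epsilon_0\le1/5$ and put $C_0=C/\epsilon_0^2$.

For the next lemma, let $V=(v_1,\dots,v_{n_1})$ have i.i.d. columns with a density $\varphi$ that is positive and smooth outside a linear subspace of codimension at least two. Let $A$ be as in Step III, independent of $V$, with rows $a_i^T$. Put
$$
s(v)=\nabla\log\varphi(v)+v,\qquad s_i=s(v_i),\qquad\theta_{ij}=s_i^Tv_j-s_j^Tv_i .
$$
For $i\ne j$, let $L_{ij}$ be the derivative along the simultaneous rotation of the pairs $(v_i,v_j)$ and $(a_i,a_j)$. Thus
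$$
L_{ij}v_i=v_j,\quad L_{ij}v_j=-v_i,\quad L_{ij}a_i=a_j,\quad L_{ij}a_j=-a_i .
$$

**Lemma 2.** *Let $F(V,A)$ be smooth wherever all $v_i$ lie outside that subspace, and let $L_{ij}F+\theta_{ij}F$ be integrable. Then*
$$
E[\,L_{ij}F+\theta_{ij}F\mid VA\,]=0 .
$$

Fix a smooth $\chi:\mathbb R\to[-3/4,3/4]$ with bounded first and second derivatives and $\chi(t)=t$ for $|t|\le1/2$. With $M$ and $\alpha$ as in Proposition 1, put $\Delta=M-I$ and
$$
b(v)=\frac{v^T\Delta v}{|v|^2},\qquad q=1+\chi(b),\qquad\varphi(v)=\Big(\frac{q(v)}{2\pi}\Big)^{p/2}e^{-q(v)|v|^2/2}. \tag{4.1}
$$
This $\varphi$ is the density of $\rho u/\sqrt{q(u)}$, where $u$ is uniform and $\rho^2\sim\chi_p^2$ is independent of $u$.

**Lemma 3.** *Let $\alpha\le\sqrt p$, let $v$ have density (4.1), and put $\Gamma=Evv^T-I$. Then $Bv=O_L(\|B\|_F)$ for every fixed matrix $B$, and*
$$
b(v)=O_L\Big(\frac\alpha{\sqrt p}\Big),\quad s(v)=O_L(\alpha),\quad\nabla s(v)=O_L(\alpha+\alpha^2),\quad\|\Gamma\|_F\lesssim\frac{\alpha+\alpha^2}{\sqrt p}.
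$$

**Lemma 4.** *Write $\omega=\omega_K(\Sigma)$. Suppose $k\ge\max(p_0,4K)$, $N\ge C_0k$ and $100k(1+\omega)\le p$. For Rule B there is a pilot event $\mathcal E$ with $P(\mathcal E^c)\lesssim e^{-ck}+(1+\omega)/p$ on which $\tau>0$, and*
$$
\alpha^2\,1_{\mathcal E}=O_L(\alpha_*^2),\qquad\alpha_*^2=\omega+\frac kp+(1+\omega)\Big(\frac Kk+\frac kN\Big).
$$

For a $(p-n)\times m$ matrix $H$, put $h=\lfloor(p-n)/2\rfloor$. Let $G_1$ and $G_2$ be the averages of the outer products of its first $h$ rows and of its next $h$ rows. A superscript $0$ denotes the traceless part of a matrix. We use a split version of the sphericity statistic of John (1971),
$$
J(H)=\frac{m^2\operatorname{tr}(G_1^0G_2^0)}{(\operatorname{tr}G_1)^2}.
$$

**Lemma 5.** *For $\delta\in(0,1)$ there are $L_0$ and $C'_\delta$ such that the following hold when $n\ge3$, $m\ge2$ and $\min(p/n,\ mp/n^2)\ge C'_\delta$.*

*(a) If $H$ has i.i.d. $N(0,\sigma)$ entries, then $P(J(H)\le L_0m/p)\ge1-\delta$.*

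*(b) Let $B\ne0$ be a fixed $n\times m$ matrix, and let $Z$ be a standard Gaussian $(p-n)\times n$ matrix. Let $D$ be an independent positive diagonal matrix whose squared entries are i.i.d. $\chi_n^2$. Then $P(J(ZD^{-1}B)\le L_0m/p)\le\delta$.*

### 4.2 Proof of Proposition 1

We may assume $\alpha\le\sqrt p$, since otherwise the claim is trivial. Number the remaining observations $1,\dots,n_1$, and let $v_i=\rho_iu_i/\sqrt{q(u_i)}$.

We have $\widehat y_i=\tau^{-1/2}\Sigma^{1/2}v_i$ unless $|b(u_i)|>1/2$. By Lemma 3 and Markov's inequality, this exception occurs for some $i$ with probability at most $Cn_1\alpha^4/p^2$. It never occurs if $\|\Delta\|_2\le1/2$. It remains to bound the relative entropy $\kappa$ of $W=VA$ with respect to $\mathbb G_I$.

The density $\varphi$ is bounded and has Gaussian tails. Near the origin, $s=O(|v|^{-1})$ and $\nabla s=O(|v|^{-2})$. The integrations by parts below are therefore valid.

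For a smooth, compactly supported field $\Phi$ on $\mathbb R^{p\times m}$, the field $V\mapsto\Phi(VA)A^T$ has divergence $(\operatorname{div}\Phi)(VA)$. Integrating by parts in $V$ shows that the score of $W$ is $E[\sum_i\nabla\log\varphi(v_i)a_i^T\mid W]$. The logarithmic Sobolev inequality gives
$$
2\kappa\le E\Big\|E\Big[\sum_is_ia_i^T\,\Big|\,W\Big]\Big\|_F^2 . \tag{4.2}
$$

Apply Lemma 2 to $F=s_ia_j^T$. Since $L_{ij}F=\nabla s(v_i)v_ja_j^T-s_ia_i^T$, we obtain
$$
E[s_ia_i^T\mid W]=E[w_{ij}a_j^T\mid W],\qquad w_{ij}=\nabla s(v_i)v_j+\theta_{ij}s_i .
$$
Average over $j\ne i$ and sum over $i$. The sum in (4.2) may then be replaced by $\sum_j\bar w_ja_j^T$, where $\bar w_j=(n_1-1)^{-1}\sum_{i\ne j}w_{ij}$.

The matrix $A$ is independent of $V$, and $EAA^T=(m/n_1)I$. By Jensen's inequality, $2\kappa\le mE|\bar w_1|^2$.

Given $v_j$, the terms of $\bar w_j$ are i.i.d. Integration by parts gives
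$$
E[sv^T]=\Gamma,\qquad E[\nabla s+s(s-v)^T]=0 .
$$
Hence
$$
E[w_{ij}\mid v_j]=E[\nabla s+ss^T]\,v_j-E[sv^T]\,s_j=\Gamma(v_j-s_j),
$$
and so
$$
2\kappa\le m\,E|\Gamma(v_1-s_1)|^2+\frac m{n_1-1}E|w_{12}|^2 . \tag{4.3}
$$

By Lemma 3 and the independence of $v_1$ and $v_2$, we have $\theta_{12}=O_L(\alpha)$ and $w_{12}=O_L(\alpha+\alpha^2)$. Also $\Gamma(v_1-s_1)=O_L((1+\alpha)\|\Gamma\|_F)$. Substituting into (4.3) proves the proposition. ∎

### 4.3 Proofs of Theorems 1 and 2 and Corollary 1

Under the conditions of Lemma 4, apply Proposition 1 conditionally on the pilot sample and average. The output of Rule B is $(\epsilon,\kappa)$-Gaussian with
$$
\epsilon\lesssim e^{-ck}+\frac{1+\omega}p+\frac{n\alpha_*^4}{p^2},\qquad\kappa\lesssim\Big(\frac m{n_1}+\frac mp\Big)(\alpha_*^2+\alpha_*^6). \tag{4.4}
$$

In Theorem 1 with $p\ge n$, those conditions hold once $c_1$, and then $c$, are small enough. We have $n_1\ge(1-\eta)n$ and $\alpha_*\lesssim1$, so (4.4) gives the claim. For $p<n$ the claim follows from Theorem 3, which is proved independently below.

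In Theorem 2, we have $k\ge1/\gamma$, $K/k\le\gamma$, $k/N\le2\gamma$ and $k/p\le2\gamma^2/c_0$. So Lemma 4 applies when $\gamma$ is small, and $\alpha_*^2\lesssim\omega+\gamma$. Since $1/n\le\gamma$, (4.4) gives $\epsilon\lesssim\gamma$ and $\kappa\lesssim\omega+\gamma$. Pinsker's inequality completes the proof.

In Corollary 1, the lower bound holds because Gaussian samples satisfy Assumption 1. For the upper bound, apply a nearly minimax Gaussian procedure to $X$, and use (2.1) with $f$ its conditional expected loss. Since $\Theta$ and $\ell$ are scale invariant, $\beta$ is at most the maximal Gaussian risk of that procedure. ∎

### 4.4 Proof of Theorem 3

After a fixed rotation of the directions, write $y_t=\xi_t\Lambda u_t$, where $\Lambda$ is lower triangular and $\Lambda\Lambda^T=\Sigma$. Let $\Lambda_{11}$ be its leading $k\times k$ block. Set $M=\Lambda_{11}^T\widehat T^{-1}\Lambda_{11}/\tau$, with $\tau$ chosen so that $\operatorname{tr}M=k$.

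By equivariance, $M^{-1}$ is a multiple of Tyler's estimator of uniform directions. By Lemma 1, there is an event $\mathcal E$ of probability at least $1-e^{-cN}$ on which $\|M-I\|_2\le1/2$. Integrating the tail bound in that lemma gives $E[\|M-I\|_2^2\,1_{\mathcal E}]\lesssim k/N$.

If $k=p$, Proposition 1 gives $\kappa\lesssim(m/n+m/p)\,p/N\lesssim m/n$, as required.

Now let $k<p$, so that $k\asymp n\asymp n_1$. Fix a pilot sample in $\mathcal E$. Primes and double primes denote the first $k$ and the last $p-k$ coordinates.

Write $u_i=z_i/|z_i|$, with $z_i$ standard Gaussian. Then $\widehat y_i=\tau^{-1/2}\Lambda v_i$, where
$$
v_i=d_iz_i,\qquad d_i^2=\frac{\rho_i^2}{z_i'^TMz_i'} .
$$
The moments of Gaussian quadratic forms give
$$
d_i^2-1=O_L(k^{-1/2}),\qquad d_i^{-2}=O_L(1),\qquad Ed_i^2=1+O(1/k). \tag{4.5}
$$

Let $W=VA$, with blocks $W'$ and $W''$. The vectors $v_i'$ have density (4.1) in dimension $k$. By Proposition 1, the relative entropy of $W'$ is $O(m/n)$. By the chain rule, it remains to bound the conditional relative entropy $\kappa''$ of $W''$ given $W'$.

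*Reduction to a conditional mean.* Given $(z_i',\rho_i)_i$ and $A$, the rows of $W''$ are i.i.d. $N(0,S)$, where $S=\sum_id_i^2a_ia_i^T$. Apply the logarithmic Sobolev inequality conditionally on $W'$, and use $I-S^{-1}=(S-I)-(S-I)^2S^{-1}$. This gives
$$
\kappa''\le E\big\|W''E[S-I\mid W]\big\|_F^2+E\big\|W''(S-I)^2S^{-1}\big\|_F^2 . \tag{4.6}
$$

The last term equals $(p-k)E\operatorname{tr}g(S)$, where $g(t)=(t-1)^4/t$ is convex on $(0,\infty)$. Since $\sum_ia_ia_i^T=I$, Jensen's inequality in an eigenbasis of $S$ gives $\operatorname{tr}g(S)\le\sum_i|a_i|^2g(d_i^2)$. By (4.5), this term is $O(pm/k^2)=O(x)$.

*Integration by parts.* The length $|z_i|$ is independent of $v_i$, and $d_i=|v_i|/|z_i|$. Therefore
$$
e_i:=E[d_i^2-1\mid v_i]=\frac{|v_i|^2}{p-2}-1,\qquad E[S-I\mid W]=E\Big[\sum_ie_ia_ia_i^T\,\Big|\,W\Big].
$$
The density of $v_i$ is proportional to $|v|^{-p}(v'^TMv')^{k/2}\exp(-v'^TMv'/2)$. Hence
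$$
s_i=\Big(1-\frac p{|v_i|^2}\Big)v_i+\Big(\frac k{\rho_i^2}-1\Big)\binom{Mv_i'}{0}=O_L\big(\sqrt{p/k}\big).
$$

Apply Lemma 2 to $F=e_ia_ia_j^T$, for which
$$
L_{ij}F=\frac{2v_i^Tv_j}{p-2}\,a_ia_j^T+e_i(a_ja_j^T-a_ia_i^T).
$$
Sum over all $i\ne j$, using $\sum_{j\ne i}(a_ja_j^T-a_ia_i^T)=I-n_1a_ia_i^T$. We obtain
$$
E[S-I\mid W]=E\big[\,\bar e\,I+n_1^{-1}A^T\Xi A\mid W\big]. \tag{4.7}
$$
Here $\bar e$ is the average of the $e_i$, and $\Xi$ has zero diagonal and off-diagonal entries
$$
\Xi_{ij}=\frac{2v_i^Tv_j}{p-2}+e_i\theta_{ij}.
$$

*Moment bounds.* For fixed $w$ we have $w^Tv_i=O_L(|w|)$, so $\theta_{ij}=O_L(\sqrt{p/k})$. Together with (4.5), this gives $\Xi_{ij}=O_L(\sqrt p/k)$ and $\bar e=O_L(1/k)$.

Also $\max_id_i=O_L(1)$, by (4.5) and a union bound. Hence $\|W''\|_2\le\|V\|_2=O_L(\sqrt p)$.

Let $a$ and $a'$ be distinct columns of $A$. As $\Xi$ is traceless, the conditional second moments of $a^T\Xi a$ and $a^T\Xi a'$ given $V$ are at most $2\|\Xi\|_F^2/n_1^2$. Thus
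$$
E[\|A^T\Xi A\|_F^2\mid V]\le2(m/n_1)^2\|\Xi\|_F^2 .
$$
By (4.7) and Jensen's inequality, the first term in (4.6) is at most a constant times
$$
E\Big[\|V\|_2^2\Big(m\bar e^{\,2}+\frac{m^2}{n_1^4}\|\Xi\|_F^2\Big)\Big]\lesssim p\Big(\frac m{k^2}+\frac{m^2p}{n^2k^2}\Big)\lesssim x+x^2 .
$$
Averaging over the pilot sample completes the proof. ∎

### 4.5 Proof of Theorem 4

It suffices to prove the bound $1-C\delta$ with an absolute constant $C$. If $x$ is large, then either $m/n$ is large, or both $p/n$ and $mp/n^2$ are large. If $p/n$ and $x$ are both large, the second alternative holds.

**Case 1: $m/n$ is large.** Use Gaussian data with $\Sigma_j=\operatorname{diag}(e^{t_j},1,\dots,1)$, where $t_j=j\sqrt{L/m}$ and $1\le j\le\lceil1/\delta\rceil$.

Under $\mathbb G_{\sigma\Sigma_j}$, the logarithm of the ratio of the squared norms of the first two rows has mean $t_j$ and variance $O(1/m)$. For large $L$, this gives disjoint events $E_j$ with $\mathbb G_{\sigma\Sigma_j}(E_j)\ge1-\delta$ for all $\sigma$.

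When $\Sigma=I$, some $E_j$ has output probability at most $\delta$. The laws of the input under $I$ and under $\Sigma_j$ are within total variation $O(\sqrt n\,t_j)$, which is at most $\delta$ when $m/n$ is large. So $E_j$ has output probability at most $2\delta$ under $\Sigma_j$.

**Case 2: $p/n$ and $mp/n^2$ are large.** Fix $n,p,m$. Let $O$ be a Haar orthogonal matrix, and let $O_2$ be its last $p-n$ columns. Put
$$
\Sigma_\lambda=O\operatorname{diag}(I_n,\lambda^2I_{p-n})\,O^T,\qquad 0<\lambda\le1 .
$$
We will let $\lambda\downarrow0$.

Take $\log\xi_t$ i.i.d. uniform on $[-L,L]$. The variables $\log|\Sigma_\lambda^{1/2}u_t|$ are bounded in probability, uniformly in $\lambda$ and $O$. For large $L$, the data are therefore within total variation $\delta$ of the unit vectors $y_t/|y_t|$ multiplied by fresh independent radii. So it suffices to consider maps that see only these unit vectors.

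Represent them as the columns of $U=YD^{-1}$, where
$$
Y=O\binom{Z_1}{\lambda Z_2}.
$$
Here $Z_1$ and $Z_2$ are standard Gaussian of sizes $n\times n$ and $(p-n)\times n$, and the diagonal matrix $D$ contains the column norms of $Y$.

*The test.* For a $p\times m$ matrix $X$, put $H=\lambda^{-1}O_2^TX$. Let $E$ be the event
$$
X\ne0,\qquad\|H\|_F\le L_1\|X\|_F,\qquad J(H)\le L_0m/p .
$$
By Lemma 5(a), we can choose $L_1$, independent of $\lambda$, $O$ and $\sigma$, so that $\mathbb G_{\sigma\Sigma_\lambda}(E)\ge1-2\delta$.

*The limiting law of the data.* The matrix $Y^TY$ equals $Z_1^TZ_1+\lambda^2Z_2^TZ_2$, and $Z_1^TZ_1$ has a density on the symmetric matrices. Given $Z_1$ and $Z_2$, the matrix $Y$ is uniform among the matrices with this Gram matrix. By continuity of translations in $L^1$, the pair $(Y,Z_2)$ converges in total variation as $\lambda\downarrow0$.

In the limit, $Y$ is independent of $Z_2$, and $Y^TY$ is Wishart with identity scale and $n$ degrees of freedom. The diagonal entries of such a matrix are i.i.d. $\chi^2_n$ and independent of its correlation matrix. Hence $U$, $D$ and $Z_2$ are independent in the limit.

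*The output fails the test.* Since $E$ is scale invariant and excludes zero, we may assume $\|X\|_F=1$. Write $X=UB+X_\perp$ with $U^TX_\perp=0$. The pair $(B,X_\perp)$ depends only on $U$ and independent randomness, and
$$
H=Z_2D^{-1}B+\lambda^{-1}O_2^TX_\perp .
$$
The first term is bounded in probability, because $\|B\|_F$ is at most the reciprocal of the smallest singular value of $U$.

Each column $(w_1;w_2)$ of $O^TX_\perp$ satisfies $Z_1^Tw_1=-\lambda Z_2^Tw_2$. Hence $\|O_2^TX_\perp\|_F\ge\|X_\perp\|_F/2$ with probability tending to one. The law of $X_\perp$ converges in total variation, so $P(0<\|X_\perp\|_F\le\sqrt\lambda)\to0$. Thus, on $\{X_\perp\ne0\}$, the norm $\|H\|_F$ diverges in probability, and $P(E,\ X_\perp\ne0)\to0$.

On $\{X_\perp=0\}$ we have $B\ne0$ and $H=Z_2D^{-1}B$. In the limiting law, $B$ is independent of $(D,Z_2)$. Lemma 5(b) gives $\limsup P(E,\ X_\perp=0)\le\delta$.

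So for some $\lambda$ and some value of $O$, the output belongs to $E$ with probability at most $2\delta$. Finally, $\omega_n(\Sigma_\lambda)=0$. ∎

## Appendix: Proofs of the Lemmas

### Proof of Lemma 2

The rotation preserves the product of Lebesgue measure and the law of $A$, and it leaves $VA=\sum_lv_la_l^T$ unchanged. Almost every orbit avoids the exceptional subspace, because the images of $v_i$ and $v_j$ in the quotient space are linearly independent.

Put $\Phi=\prod_l\varphi(v_l)$. Then $L_{ij}(F\Phi)=(L_{ij}F+\theta_{ij}F)\Phi$, and this derivative integrates to zero over a full turn. Multiply by a bounded function of $VA$ and integrate over $(V,A)$. Fubini's theorem and invariance give the result. ∎

### Proof of Lemma 3

Write $v=\rho u/\sqrt q$, where $\rho u$ is standard Gaussian and $1/4\le q\le7/4$. This gives the bound on $Bv$, as well as $|v|=O_L(\sqrt p)$ and $|v|^{-1}=O_L(p^{-1/2})$. Since $\operatorname{tr}\Delta=0$ and $\|\Delta\|_F=\alpha\sqrt p$, both $b$ and $q-1$ are $O_L(\alpha/\sqrt p)$.

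Differentiation gives
$$
\nabla b=\frac{2(\Delta v-bv)}{|v|^2},\qquad\nabla^2b=\frac{2(\Delta-bI-v\nabla b^T-\nabla b\,v^T)}{|v|^2}.
$$
Both are $O_L(\alpha/\sqrt p)$. So are $\nabla q$ and $\nabla^2q$, because $\alpha\le\sqrt p$.

Put $r=p/(2q)-|v|^2/2=(p-\rho^2)/(2q)$. Then $r=O_L(\sqrt p)$ and
$$
\nabla r=-\frac{p\nabla q}{2q^2}-v=O_L\big((1+\alpha)\sqrt p\big).
$$
The bounds on $s$ and $\nabla s$ now follow from
$$
s=r\nabla q-(q-1)v,\qquad\nabla s=r\nabla^2q+\nabla q\nabla r^T-(q-1)I-v\nabla q^T .
$$

Finally, $\Gamma=pE[uu^T(1/q-1)]$. For symmetric $B$ with $\|B\|_F=1$,
$$
\operatorname{tr}(\Gamma B)=pE[u^TB^0u\,(1/q-1)]+\operatorname{tr}(B)\,E[1/q-1].
$$
The first term is $O(\alpha/\sqrt p)$, since $u^TB^0u=O_L(1/p)$. The second is $O(\alpha^2/\sqrt p)$, since $|\operatorname{tr}B|\le\sqrt p$, $1/q-1=-b+O(b^2)$ and $Eb=0$. ∎

### Proof of Lemma 4

By the equivariance of Tyler's estimator, $\widehat BY_0^T$ does not depend on the radii. We may therefore take $y_t=\Sigma^{1/2}z_t$ with standard Gaussian $z_t$, and scale $\Sigma$ so that $\bar\lambda=1$.

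*A formula for $M$.* Let $Z_0=(z_{N+1},\dots,z_{N+k})$. Let $Q$ be an orthonormal basis of the range of $\Sigma Z_0$, and put $P=QQ^T$.

The vectors $g_t=Q^Tz_t$, $t\le N$, are i.i.d. standard Gaussian and independent of $Z_0$. Given $Z_0$, the $f_t$ are their images under one invertible matrix. Let $\widehat T_g$ be Tyler's estimator of the $g_t$, and put
$$
c_t=\frac kN\frac{\widehat T_g^{-1}g_t}{g_t^T\widehat T_g^{-1}g_t},\qquad F=\sum_{t\le N}z_tc_t^T,\qquad R=\Sigma(I-P).
$$
Tyler's equation says that $Q^TF=I$. Consequently,
$$
M_0:=\Sigma^{1/2}(I-\widehat BY_0^T)\Sigma^{1/2}=\Sigma-\Sigma FQ^T=R-RFQ^T .
$$
The matrix $M$ is the symmetric part of $M_0/\tau$, where $\tau=\operatorname{tr}M_0/p$.

Given $Z_0$ and the $g_t$, the matrix $RF$ is centered Gaussian with $E\|RF\|_F^2=\|R\|_F^2\sum_t|c_t|^2$. The conditional variance of $\operatorname{tr}(RFQ^T)$ is at most the same quantity.

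*The factors.* Write $\Sigma=\Sigma_1+\Sigma_2$, where $\Sigma_1$ is the spectral part for the $K$ leading eigenvectors $V_1$. Then
$$
\|\Sigma_2\|_F^2\le p(1+\omega),\qquad\|\Sigma_2-I\|_F^2=p\omega+K .
$$
The matrix $G=V_1^TZ_0$ is standard Gaussian of size $K\times k$ and independent of $\Sigma_2Z_0$. Let $\mathcal E_0$ be the event that its singular values are at least $\sqrt k/4$ and that $\|\widehat T_g^{-1}-I\|_2\le\epsilon_0$. Then $P(\mathcal E_0^c)\lesssim e^{-ck}$. The bounds below are for variables multiplied by $1_{\mathcal E_0}$.

As in Halko, Martinsson and Tropp (2011), use the pseudoinverse $G^+$ and the identity
$$
\Sigma Z_0G^+V_1^T=\Sigma_1+\Sigma_2Z_0G^+V_1^T .
$$
The left side is annihilated by $I-P$, and $\|G^+\|_F^2\le16K/k$. Hence
$$
\|\Sigma_1(I-P)\|_F^2\le\|\Sigma_2Z_0G^+\|_F^2=O_L\big(p(1+\omega)K/k\big).
$$
In particular, $\|R\|_F^2=O_L(p(1+\omega))$.

*The regression noise.* On $\mathcal E_0$ we have $|c_t|^2\le3(k/N)^2|g_t|^{-2}$, so $\sum_t|c_t|^2=O_L(k/N)$. Thus $\|RF\|_F^2$ and $(\operatorname{tr}RFQ^T)^2$ are both $O_L(p(1+\omega)k/N)$. The decomposition
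$$
M_0-I=\Sigma_1(I-P)+(\Sigma_2-I)(I-P)-P-RFQ^T
$$
now gives $\|M_0-I\|_F^2=O_L(p\alpha_*^2)$.

*The trace.* Since $P$ has rank $k$, the Cauchy–Schwarz inequality gives
$$
\operatorname{tr}R\ge\sum_{j>k}\lambda_j\ge p-k-\sqrt{kp\omega}\ge3p/4 .
$$
Let $\mathcal E=\mathcal E_0\cap\{\tau\ge1/2\}$. By Chebyshev's inequality, $P(\mathcal E_0\setminus\mathcal E)\lesssim(1+\omega)/p$.

The matrix $\tau I$ is the multiple of $I$ closest to $M_0$. So on $\mathcal E$ we have $\|M-I\|_F\le2\|M_0-I\|_F$, which proves the lemma. ∎

### Proof of Lemma 5

*Fixed row covariance.* Suppose the rows of $H$ are i.i.d. $N(0,S)$. By scale invariance, assume $\operatorname{tr}S=m$. Put $\psi=\|S^0\|_F^2$, so that $\|S\|_2\le1+\sqrt\psi$.

With $E_j=G_j^0-S^0$, we have
$$
\operatorname{tr}(G_1^0G_2^0)=\psi+\operatorname{tr}\big(S^0(E_1+E_2)\big)+\operatorname{tr}(E_1E_2).
$$
For fixed symmetric $B$, $\operatorname{Var}\operatorname{tr}(BG_j)\le2\|S\|_2^2\|B\|_F^2/h$. Also $E\|E_j\|_F^2\le2m^2/h$. Therefore $\operatorname{tr}(G_1^0G_2^0)$ has mean $\psi$ and standard deviation at most
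$$
C(1+\sqrt\psi)\Big(\sqrt{\frac\psi h}+\frac mh\Big). \tag{A.1}
$$
Moreover, $\operatorname{tr}G_1/m$ has mean one and variance at most $2/h$. Since $h\asymp p$, part (a) follows from Chebyshev's inequality with $\psi=0$.

*A lower bound on $\psi$ in part (b).* Given $D$, the row covariance is proportional to $\sum_i\zeta_ib_ib_i^T$, where $b_i^T$ are the rows of $B$ and $\zeta_i=n/D_{ii}^2$. Put $B_i=(b_ib_i^T)^0$ and
$$
\beta^2=\sum_i\|B_i\|_F^2=\Big(1-\frac1m\Big)\sum_i|b_i|^4\ge\frac{\|B\|_F^4}{2n}.
$$

The score of the density of $\zeta_i$ is $w(nw-n-2)/2$, where $w=1/\zeta_i\sim\chi_n^2/n$. Its Fisher information is therefore $O(n)$. By the inequality of Stam (1959), the same holds for $\sum_ig_i\zeta_i$ for every unit vector $g$. A density is bounded by the square root of its Fisher information, so this sum has density $O(\sqrt n)$.

Let $G$ be an independent standard Gaussian $m\times m$ matrix, and set $g_i=\operatorname{tr}(GB_i)$. Then $Ee^{-t|g|^2}\le(1+2t\beta^2)^{-1/2}$ for $t>0$, which gives $P(|g|^2\le\vartheta\beta^2)\le2\sqrt\vartheta$. Given the $\zeta_i$, the sum $\sum_ig_i\zeta_i$ is centered Gaussian with standard deviation $\|\sum_i\zeta_iB_i\|_F$. Hence
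$$
P\Big(\Big\|\sum_i\zeta_iB_i\Big\|_F\le\frac{\vartheta\beta}{\sqrt n}\Big)\le2P\Big(\Big|\sum_ig_i\zeta_i\Big|\le\frac{\vartheta\beta}{\sqrt n}\Big)\lesssim\sqrt\vartheta .
$$

We also have $E\sum_i\zeta_i|b_i|^2\le3\|B\|_F^2$. With Markov's inequality, this shows that $\psi\ge c_\delta m^2/n^2$ with probability at least $1-\delta/2$.

*Conclusion.* On that event, the ratio of (A.1) to $\psi$ is at most a constant times
$$
\frac1{\sqrt{\psi h}}+\frac1{\sqrt h}+\frac m{h\psi}+\frac m{h\sqrt\psi}.
$$
This is arbitrarily small when $p/n$ and $mp/n^2$ are large enough. Then $J(H)\ge\psi/8>L_0m/p$ with conditional probability at least $1-\delta/2$. ∎
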